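\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\sK{{\mathsf K}}
\def\sM{{\mathsf M}}
\def\sN{{\mathsf N}}
\def\fg{{\mathfrak g}}
\def\mb{{\bar m}}
\def\Db{{\overline\Delta}}
\def\muh{{\widehat\mu}}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

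\title{A (0,2) mirror for non-diagonal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the (0,2) mirror map for Calabi-Yau hypersurfaces in toric varieties to non-diagonal $E$-deformations. For every reflexive polytope we show that the A/2 instanton sums are residues on a Gorenstein cone in which products of toric coordinates are replaced by determinants. For threefolds with linear $E$-couplings we obtain from this cone a smooth Calabi-Yau threefold and an anomaly-free rank 3 bundle of opposite index, whose classical Yukawa couplings are the exact A/2 correlators. The threefold is in general not the Batyrev mirror. For the tetraquadric it is an intersection of four quadrics in $\P^7$, and the bundle is stable and has the mirror spectrum.
\end{abstract}

\section{Introduction}
\label{s:intro}

This paper concerns (0,2) mirror symmetry for deformations of (2,2) theories, and in particular the bundle deformations that the known mirror map leaves out.

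The gauged linear sigma model (GLSM) \cite{Witten} for a Calabi-Yau hypersurface $M$ in a toric variety $V$ has three kinds of holomorphic parameters. These are the K\"ahler parameters $q$, the coefficients of the defining polynomial, and the $E$- and $J$-couplings, which deform $T_M$ to a bundle $\cE$. On the (2,2) locus the monomial-divisor mirror map \cite{AGM} relates this theory to the one for Batyrev's mirror $M^\circ$ \cite{Batyrev}. That it sends the instanton sums of \cite{MorPle} to B model correlators was conjectured in terms of toric residues in \cite{BM} and proved in \cite{SV,Borisov,Karu}.

Off the (2,2) locus the GLSM moduli spaces of $M$ and $M^\circ$ usually differ in dimension \cite{KMMP}. Melnikov and Plesser \cite{MP} identified mirror subfamilies by requiring the $E$-couplings to be diagonal, and suggested that their map exchanges A/2 and B/2 correlators. Bertolini \cite{Bertolini} confirmed this for a $\Z_5$ quotient of the quintic and for the octic in $\P^4_{11222}$, using the Landau-Ginzburg phases of their mirrors.

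Both papers leave the non-diagonal couplings as an open problem. Their effect on the A/2 side is well understood: they enter through determinants of mass matrices \cite{MM,DGKS,CGJS}, and Lu has proved the Coulomb branch formula for smooth nef-Fano $V$ \cite{Lu}. Mirrors have been proposed for massive models \cite{CSW,GS} and for certain theories without a (2,2) locus \cite{BP}, but we know of none for a compact Calabi-Yau with non-diagonal $E$-couplings.

The diagonal map sends each mass $E_\rho(\sigma)$ to a monomial on the mirror. When the masses form a matrix, we promote the monomials to a matrix as well, and replace their product by its determinant. This leads to three results.
\begin{enumerate}
\item For every reflexive polytope, in any dimension, and for all $E$-couplings whose linear part defines a bundle on $V$, the A/2 instanton sums are residues on an explicit Gorenstein cone. This is equation \eqref{eq:main1}.
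\item Let $M$ be a threefold and let the $E$-couplings be linear. On a Zariski open set of parameters containing the generic (2,2) model, we construct a smooth Calabi-Yau threefold $Z$ and a rank 3 bundle $\cF$ with
\begin{align}
\label{eq:chern}
\det\cF&\simeq\cO_Z~, & c_2(\cF)&=c_2(Z)\in H^4(Z,\mathbb Q)~, & c_3(\cF)&=-c_3(\cE)~.
\end{align}
The Yukawa couplings of $\cF$ equal the A/2 correlators of $(M,\cE)$, to all orders in $q$. This is equation \eqref{eq:main2}.
\item Suppose also that $M$ has no non-toric or redundant K\"ahler parameters. Then, on a possibly smaller such open set, $h^0(\cF)=h^3(\cF)=0$, $h^1(\cF)=h^{1,1}(M)$ and $h^2(\cF)=h^{2,1}(M)$. If $V$ is a product of projective spaces, $\cF$ is stable.
\end{enumerate}
For diagonal couplings the construction reproduces the mirror of \cite{MP}, so the correspondence found in the two examples of \cite{Bertolini} holds for every reflexive 4-polytope. Throughout, A/2 correlators are GLSM instanton sums and B/2 correlators are classical cup products. We prove identities between these, not an isomorphism of conformal field theories.

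We proceed as follows. Section \ref{s:setup} fixes the model and its correlators, and section \ref{s:cone} sums the instantons. The pair $(Z,\cF)$ is constructed in section \ref{s:mirror}, with one cohomology computation deferred to an appendix. Section \ref{s:examples} contains examples, including one whose correlators no diagonal model reproduces. We end with some open questions.

\section{The set-up}
\label{s:setup}

In this section we recall the linear model, in a form adapted to non-diagonal couplings. Standard facts about toric varieties can be found in \cite{CLS}.

\subsection{Polytopes and blocks of fields}

Let $\Delta\subset\sM_\R$ be a $d$-dimensional reflexive polytope with dual $\Delta^\circ\subset\sN_\R$, and let $\rho$ run over the $n$ non-zero lattice points of $\Delta^\circ$. A maximal projective subdivision defines $V$, with homogeneous coordinates $X_\rho$ and gauge group $G=(\C^*)^r\times H$, where $r=n-d$. The charges $Q^a_\rho$ are an integral basis of relations among the $\rho$, and $|H|$ is the index of the sublattice that the $\rho$ generate. The hypersurface $M$ is the zero locus of
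\begin{align}
P&=\sum_{m\in\Delta}\alpha_mX^m~, & X^m&\equiv\prod_\rho X_\rho^{\la m,\rho\ra+1}~,
\end{align}
and the model has one more field $X_0$, with charges $Q_0^a=-\sum_\rho Q^a_\rho$.

We partition the $X_\rho$ into \emph{blocks} $i=1,\dots,s$, each consisting of $n_i$ fields with the same $G$-charge. The field $X_0$ forms block $0$. We write $X_i$ for the column vector of fields in block $i$, and $Q^a_i$ for their common charge.

For $\rho,\rho'$ in one block there is an $m_{\rho\rho'}\in\sM$ with $\la m_{\rho\rho'},\rho''\ra=\delta_{\rho\rho''}-\delta_{\rho'\rho''}$. These vectors generate a sublattice $\Lambda$ of rank $\sum_i(n_i-1)$. It consists of all $m$ whose pairings with the $\rho$ sum to zero on each block, so it is primitive. Let $\Db$ be the image of $\Delta$ in $(\sM/\Lambda)_\R$. The degrees of $X_0X^m$ in the blocks,
\begin{align}
k_0(\mb)&=1~, & k_i(\mb)&=\sum_{\rho\in i}\left(\la m,\rho\ra+1\right)~,
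\end{align}
depend only on the image $\mb$ of $m$, and they determine it. Adding elements of $\Lambda$ redistributes exponents freely within each block. Hence every lattice point $\mb\in\Db$ occurs, and the monomials over it are all the monomials of multidegree $k(\mb)$.

Fix a K\"ahler class $\xi$ of $V$. A set $B\subset\{1,\dots,s\}$ of $r$ blocks is a \emph{stable basis} if the matrix $Q_B=(Q^a_i)_{i\in B}$ is invertible and $\xi$ is a positive combination of its rows. The maximal cones of the fan arise by choosing a stable basis and omitting one $\rho$ from each of its blocks. Such a cone has multiplicity $|H||\det Q_B|$, so the normalized volume of $\Delta^\circ$ is
\begin{align}
\label{eq:vol}
\Vol\Delta^\circ=|H|\sum_{B}|\det Q_B|\prod_{i\in B}n_i~.
\end{align}
Sums over $B$ always run over the stable bases.

\subsection{The (0,2) linear model}

The Fermi multiplets obey
\begin{align}
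\overline{\mathcal D}\Gamma^i=E_i(\Sigma)X_i+\cdots~,\qquad i=0,\dots,s~,
\end{align}
where $E_i$ is an $n_i\times n_i$ matrix of linear forms in the $r$ fields $\Sigma_a$, and the dots denote terms non-linear in $X$. With maximal blocks this is the general deformation. With blocks of size one and no non-linear terms it is the diagonal family of \cite{MP}. On the (2,2) locus $E_i(\sigma)$ is $\sum_aQ_i^a\sigma_a$ times the identity. We assume throughout:
\begin{itemize}
\item[(A)] For each stable basis $B$, the polynomials $\det E_i(\sigma)$, $i\in B$, vanish together only at $\sigma=0$.
\end{itemize}
This says that the linear part of $E:\cO^{\oplus r}\to\oplus_\rho\cO(D_\rho)$ is injective at every point of $V$.

Let $\fg=\oplus_{i=0}^s\Mat_{n_i}(\C)$, with elements $g=(g_0,\dots,g_s)$. By (A), $E$ embeds $\sigma$-space as a subspace $W\subset\fg$. Let $U\subset\fg^*$ be the annihilator of $W$, and let $\nu$ count the off-diagonal entries:
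\begin{align}
\nu&=\sum_in_i(n_i-1)~, & \dim U&=d+1+\nu~.
\end{align}

The superpotential is $\Gamma^0P+X_0\sum_\rho\Gamma^\rho J_\rho$. We collect its couplings in
\begin{align}
\cW(X;g)=X_0\Big(g_0P+\sum_{i\geq1}J_i^\top g_iX_i\Big)=\sum_{\mb\in\Db}\cW_\mb(X;g)~,
\end{align}
where $\cW_\mb$ is the part of multidegree $k(\mb)$ in $X$. For linear $E$-couplings the supersymmetry constraint reads $\cW(X;E(\sigma))=0$. It holds in each multidegree, and so it states that
\begin{align}
\label{eq:susy}
\cW_\mb(X;\,\cdot\,)\in U\qquad\text{for all }\mb\text{ and }X~.
\end{align}
On the (2,2) locus $\cW(X;g)=\sum_i(g_iX_i)\cdot\partial_i(X_0P)$.

\subsection{A/2 correlators}

The A/2 observables are polynomials in $\sigma$, which we regard as restrictions of polynomials on $\fg$. Their correlators do not depend on $P$, on $J$, or on the non-linear terms. Each instanton sector contributes a Jeffrey-Kirwan-Grothendieck (JKG) residue of the one-loop determinant \cite{CGJS}.

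To write this residue explicitly we separate the poles. Take a generic $\mu\in\fg$ and set
\begin{align}
g&=E(\sigma)+\mu~, & \Pi_i&=\det g_i~.
\end{align}
Translations act transitively on $\fg$, so $W+\mu$ is transverse to all strata of the divisor $\prod_i\det g_i=0$. By (A) and B\'ezout's theorem, for a stable basis $B$ the equations $\Pi_i=0$, $i\in B$, have $\prod_{i\in B}n_i$ simple solutions $p$. No other $\Pi_j$ vanishes at these points. For a polynomial $\phi$ on $\fg$ and $\beta\in\Z^r$, put $d_i(\beta)=\sum_aQ_i^a\beta_a$ and
\begin{align}
\label{eq:Ibeta}
I_\beta(\phi;\mu)=\sum_B\sum_p\sgn(\det Q_B)\,\Res_p\frac{\phi\,\Pi_0\,d^r\sigma}{\prod_{i=0}^s\Pi_i^{d_i(\beta)+1}}~.
\end{align}
Here $\Res_p$ is the iterated residue in the local coordinates $\Pi_i$, $i\in B$, ordered as the rows of $Q_B$. The correlator of a polynomial $f$ of degree $d-1$ is
\begin{align}
\label{eq:A2}
\lla f\rra=-\frac1{|H|}\sum_{\beta}q^\beta I_\beta(g_0f;\mu)~.
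\end{align}
The net factor $-\Pi_0^{1-d_0(\beta)}$ is the insertion of the quantum restriction formula \cite{MorPle,MM}. We will see that \eqref{eq:A2} is independent of $\mu$ and agrees with the JKG rule.

\section{Summing the instantons}
\label{s:cone}

We now prove the first result. As in \cite{SV,Lu}, we compare two expressions through a sum over the solutions of the Coulomb branch equations. The new element is the space on which the residue is taken.

\subsection{A cone of matrices}

Let $\sK\subset\sN_\R\oplus\R$ be the cone generated by $v_\rho=(\rho,1)$ and $v_0=(0,1)$. The semigroup ring $\C[\sK]$ of its lattice points is the coordinate ring of the anticanonical model of the mirror toric variety $V^\circ$. Define
\begin{align}
\sK_0&=\sK\cap(\Lambda^\perp_\R\oplus\R)~, & w_0&=v_0~, & w_i&=\sum_{\rho\in i}v_\rho~.
\end{align}
If $u=\lambda_0v_0+\sum_\rho\lambda_\rho v_\rho$ with non-negative coefficients, then $\lambda_\rho-\lambda_{\rho'}=\la m_{\rho\rho'},u\ra$ within each block. Therefore the $w_i$ generate $\sK_0$, and every lattice point of $\sK$ is uniquely of the form
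\begin{align}
\label{eq:decomp}
u=u_0+\sum_\rho a_\rho v_\rho~,\qquad u_0\in\sK_0~,\quad a_\rho\in\Z_{\geq0}~,\quad\min_{\rho\in i}a_\rho=0\ \text{ for each }i\geq1~.
\end{align}
The dual of $\sK_0$ is the cone over $\Db\times\{1\}$. Thus $R_0=\C[\sK_0]$ is Gorenstein, with canonical form $x^{v_0}$ times the invariant form of its torus.

Choose $c_i\in\C^*$ with $\prod_ic_i^{Q_i^a}=q_a$, put $p_i=c_ix^{w_i}\in R_0$, and define
\begin{align}
\label{eq:R}
R&=R_0[g_0,\dots,g_s]\big/\left(\det g_i-p_i\right)_{i=0,\dots,s}~, & \cC&=\Spec R~.
\end{align}
The entries of $g$ have degree one. This deforms the toric cone by perturbing monomial relations, somewhat as in \cite{Altmann,Mavlyutov}. We need four properties of $\cC$.

First, $\det:\Mat_{n_i}\to\C$ is flat, and its fibers are irreducible normal hypersurfaces. So $\cC$ is flat over $\Spec R_0$, and it is a normal Gorenstein variety of dimension $d+1+\nu$. It is finite over $\fg$ because the $w_i$ generate $\sK_0$.

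Second, \eqref{eq:decomp} shows that setting the $\nu$ off-diagonal entries to zero gives back $\C[\sK]$. Since $R$ is Cohen-Macaulay, these entries form a regular sequence. It follows that $R_1=\fg^*$ and that $R$ has degree $\Vol\Delta^\circ$.

Third, the $Q^a$ are a basis of relations among the $w_i$, and by \eqref{eq:decomp} the $w_i$ generate a sublattice of index $|H|$. The part of $\cC$ where all $g_i$ are invertible is therefore an unramified $|H|$-fold cover of
\begin{align}
\cG&=\Big\{g\in\textstyle\prod_i\mathrm{GL}_{n_i}\ \Big|\ \Phi_a(g)=q_a\Big\}~, & \Phi_a&\equiv\prod_{i=0}^s(\det g_i)^{Q_i^a}~.
\end{align}
The image of $\cC$ in $\fg$ is the closure $\overline\cG$, an irreducible cone of degree $\Vol\Delta^\circ/|H|$.

Fourth, define a top form $\varpi$ on $\cG$, and its multiple $\Omega$, by
\begin{align}
\label{eq:Omega}
d\log\Phi_1\wedge\dots\wedge d\log\Phi_r\wedge\varpi&=\frac{dg}{\prod_i\det g_i}~, & \Omega&=g_0\,\varpi~.
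\end{align}
Pulled back to $\cC$, the form $\Omega$ is a constant times the product of the canonical form of $R_0$ and the relative forms $dg_i/d\det g_i$. So it generates the canonical module of $R$, and its degree is $\nu+1$.

\subsection{The residue formula}

Pick a basis $J^\circ_1,\dots,J^\circ_{d+1+\nu}$ of $U$, normalized by $d^r\sigma\wedge dJ^\circ=dg$. The map $J^\circ:\cC\to\C^{d+1+\nu}$ is finite precisely when the following holds.
\begin{itemize}
\item[(B)] $\overline\cG\cap W=\{0\}$.
\end{itemize}
In that case we define, for a homogeneous polynomial $\phi$ on $\fg$ and generic $t$,
\begin{align}
\label{eq:trace}
\mathcal R_t(\phi)=\sum_{y\in\cC,\ J^\circ(y)=t}\frac{\phi\,\Omega}{dJ^\circ}(y)~.
\end{align}
This is the trace of a holomorphic top form under a finite map from a normal variety, so it extends across the branch locus. It is therefore a polynomial in $t$, homogeneous of degree $\deg\phi-d$. For $\deg\phi=d$ it is a constant $\mathcal R(\phi)$, the Grothendieck residue of $\phi\,\Omega/\prod J^\circ$. The same argument in families shows that $\mathcal R(\phi)$ is a rational function of $(q,E)$, regular wherever (B) holds.

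Fix a generic $\mu$ and take $|q_a|=e^{-T\xi_a}$ with $T$ large. We claim that (B) holds and that
\begin{align}
\label{eq:claim}
\mathcal R_{J^\circ(\mu)}(\phi)=|H|\sum_\beta q^\beta I_\beta(\phi;\mu)~,
\end{align}
with the series convergent.

The points of $\cG$ with $J^\circ=J^\circ(\mu)$ are the solutions of $\Phi_a(E(\sigma)+\mu)=q_a$. We first look for them near one of the points $p$ in \eqref{eq:Ibeta}, with stable basis $B$. The $\Pi_j$ with $j\notin B$ are units near $p$, and $Q_B$ is invertible. Taking logarithms of these units, we can absorb them into local coordinates $y_i=\Pi_i\times(\text{unit})$, $i\in B$, such that
\begin{align}
\Phi_a=\prod_{i\in B}y_i^{Q_i^a}~.
\end{align}
Write $\xi=\sum_{i\in B}\lambda_iQ_i$ with $\lambda_i>0$. The equations then have $|\det Q_B|$ simple solutions, with $|y_i|=e^{-T\lambda_i}$. For large $T$ these lie in the coordinate patch.

By \eqref{eq:vol}, the solutions found near all the points $p$ number $\Vol\Delta^\circ/|H|$, which is the degree of $\overline\cG$. Now use the refined B\'ezout theorem \cite[Example 12.3.1]{Fulton}: the degrees of the irreducible components of an intersection of projective varieties add up to at most the product of their degrees. Applied to the projective closures of $\overline\cG$ and $W+\mu$, it shows that they have no further common point. In particular they have none at infinity, which is (B).

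It remains to add up the contributions. Each solution has $|H|$ preimages in $\cC$, and by \eqref{eq:Omega} each preimage contributes
\begin{align}
\frac{\eta}{d\log\Phi_1\wedge\dots\wedge d\log\Phi_r}~,\qquad\eta\equiv\frac{\phi\,\Pi_0\,d^r\sigma}{\prod_{i=0}^s\Pi_i}~.
\end{align}
Near $p$ we have $\eta=A(y)\bigwedge_{i\in B}d\log y_i$ with $A=\sum_{k\geq0}A_ky^k$ holomorphic, so the contribution is $A(y)/\det Q_B$. The average of $y^k$ over the $|\det Q_B|$ solutions is $q^\beta$ if $k_i=d_i(\beta)$ for some $\beta\in\Z^r$, and zero otherwise. In the first case $y^k=\Phi^\beta$, and hence $A_k=\Res_p(\eta\,\Phi^{-\beta})$. This residue vanishes if $d_i(\beta)<0$ for some $i\in B$. The solutions near $p$ therefore contribute
\begin{align}
|H|\,\sgn(\det Q_B)\sum_\beta q^\beta\Res_p\left(\eta\,\Phi^{-\beta}\right)~.
\end{align}
Summing over $B$ and $p$ proves \eqref{eq:claim}. Taking $\phi=g_0f$, we obtain
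\begin{align}
\label{eq:main1}
\lla f\rra=-\frac1{|H|^2}\,\mathcal R(g_0f)~.
\end{align}
The right-hand side does not depend on $\mu$, and it gives the analytic continuation of the instanton sum to all $q$ satisfying (B).

We can now also justify the shift by $\mu$. Extracting coefficients in \eqref{eq:claim} by Cauchy's formula shows that each $I_\beta(\phi;\mu)$ is a polynomial in $\mu$. Any fraction with denominator a product of $\Pi_1,\dots,\Pi_s$ is an integrand of \eqref{eq:Ibeta}, on choosing $E_0=0$, $\mu_0=1$ and $\beta$ with $d_i(\beta)$ large for all $i\geq1$. So the sum of residues has a limit as $\mu\to0$ on all such fractions. The limit is linear, and it vanishes when the numerator is a multiple of an element of $U$. If only $r$ blocks occur in the denominator, it equals the signed Grothendieck residue at $\sigma=0$ when they form a stable basis, and zero otherwise. These are the rules that define the JKG residue in \cite{CGJS}.

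\section{The mirror model}
\label{s:mirror}

We next realize $\mathcal R$ as a Yukawa coupling. From now on $d=4$, the $E$-couplings are linear and obey \eqref{eq:susy}, and (A) and (B) hold.

\subsection{The threefold}

Choose a regular triangulation of $\Db$ that uses all its lattice points. It defines a projective crepant toric morphism $Y\to\Spec R_0$. Empty lattice segments and triangles are unimodular, so $Y$ is smooth outside codimension four. It has a toric divisor $Y_\mb$ for each lattice point of $\Db$, and $p_i$ vanishes to order $k_i(\mb)$ along $Y_\mb$. Define
\begin{align}
\cV=\left\{(y,g)\in Y\times\fg\ \middle|\ g\neq0~,\ \det g_i=p_i(y)\right\}\big/\C^*~.
\end{align}
This is a projective variety of dimension $\nu+4$, with a line bundle $\cO(1)$ pulled back from $\P(\fg)$.

Let $\cB\subset\cV$ be the locus where $y$ is a singular point of $Y$ or some $g_i$ has corank at least two. The second condition has codimension three in the fibers over the divisor $p_i=0$. Hence $\cB$ has codimension at least four. The map $\det$ is smooth at matrices of corank at most one. So $\cV-\cB$ is smooth, the $Y_\mb$ pull back to a simple normal crossing divisor on it, and $\Omega$ identifies its canonical bundle with $\cO(-\nu-1)$.

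Now choose a subspace $U_0\subset U$ of dimension $\nu+1$, and let $Z\subset\cV$ be its common zero locus. By (B) the linear system $U$ has no base points. For generic $U_0$, Bertini's theorem shows that $Z$ is a smooth threefold which misses $\cB$ and is transverse to the strata of the normal crossing divisor. Its canonical bundle is trivial by adjunction. Writing $D_\mb$ for the surface cut on $Z$ by $Y_\mb$, we have
\begin{align}
\label{eq:div}
\operatorname{div}(g_0)&=\sum_\mb D_\mb~, & \operatorname{div}(\det g_i)&=\sum_\mb k_i(\mb)D_\mb~.
\end{align}

The derived direct image of $\cO_Y$ is $\cO_{\Spec R_0}$. By flat base change and the Koszul resolution, $\cO_Z(k)$ then has the same cohomology as $\cO(k)$ on $\Proj R/(U_0)$. The ring $R/(U_0)$ is Cohen-Macaulay of dimension four, because $U_0$ is part of a system of parameters. Thus
\begin{align}
\label{eq:acm}
H^0(Z,\cO(k))&=\left(R/(U_0)\right)_k~, & H^1(Z,\cO(k))&=H^2(Z,\cO(k))=0~.
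\end{align}
In particular $Z$ is a connected Calabi-Yau threefold, and $H^0(Z,\cO(1))=\fg^*/U_0$.

\subsection{The bundle}

The four remaining sections define a rank 3 bundle $\cF_0$ with determinant $\cO(-1)$:
\begin{align}
\label{eq:F0}
0\longrightarrow\cF_0\longrightarrow(U/U_0)\otimes\cO_Z\longrightarrow\cO_Z(1)\longrightarrow0~.
\end{align}
We will correct its first Chern class by an elementary modification \cite{HL} along $g_0=0$. This is where $P$ and $J$ enter.

On $D_\mb$, each $g_i$ with $k_i(\mb)>0$ has corank exactly one. We therefore have a line bundle
\begin{align}
L_\mb=\bigotimes_{i:\,k_i(\mb)>0}(\ker g_i)^{\otimes k_i(\mb)}~.
\end{align}
Take $X_i\in\ker g_i$ for these blocks. The linear form $\cW_\mb(X;\,\cdot\,)$ lies in $U$ by \eqref{eq:susy}. It also vanishes at the point $g$: the terms with $k_i>0$ contain $g_iX_i=0$, and there are no terms with $k_i=0$. Hence $\cW_\mb$ defines a map
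\begin{align}
s_\mb:L_\mb\longrightarrow\cF_0|_{D_\mb}~.
\end{align}
To control these maps we impose one more condition.
\begin{itemize}
\item[(C)] For each simplex $\tau$ of the triangulation and each $X$ with all $X_i\neq0$, the forms $\cW_\mb(X;\,\cdot\,)$, with $\mb$ a vertex of $\tau$, are linearly independent.
\end{itemize}

This is a Zariski open condition, since it only involves the point $X\in\prod_i\P^{n_i-1}$. It holds on the (2,2) locus for generic $P=\sum P_\mb$. Indeed, there $g_iX_i$ is an arbitrary vector, so a linear relation among the forms reads $\sum_\mb\lambda_\mb\,d(X_0P_\mb)=0$ at $X$. Contracting with the Euler field of each block gives $\sum_\mb\lambda_\mb k_i(\mb)P_\mb(X)=0$. The vectors $k(\mb)$ of a simplex are independent, so $P_\mb(X)=0$ whenever $\lambda_\mb\neq0$. By Bertini's theorem, the hypersurfaces $P_\mb=0$ in $\prod_i\P^{n_i-1}$ are smooth and meet transversely. So all $\lambda_\mb$ vanish. Thus (A), (B) and (C) define an open set of parameters containing the generic (2,2) model.

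Given (C), for generic $U_0$ the images of the $s_\mb$ defined at any point of $Z$ are independent lines. To see this, consider a stratum of $\cV-\cB$ on which $c\leq3$ of the divisors meet. It has dimension $\nu+4-c$. At a point $y$ of it, the forms in $U$ that vanish at $y$ make up a space $U_y$ of dimension $\nu+4$. This space contains the $c$-dimensional span of the $\cW_\mb$. The condition $U_0\subset U_y$ has codimension $\nu+1$ in the Grassmannian, and asking $U_0$ to meet that span adds $4-c$. The total exceeds the dimension of the stratum, as required.

We call $U_0$ \emph{admissible} if it has this property and the transversality properties of the previous subsection. For admissible $U_0$ we define $\cF$ by
\begin{align}
\label{eq:F}
0\longrightarrow\cF^\vee\longrightarrow\cF_0^\vee\xrightarrow{\ s^\vee\ }\bigoplus_\mb L_\mb^{-1}\longrightarrow0~.
\end{align}
Near a point where $c$ of the divisors meet, with equations $z_1,\dots,z_c$, choose a frame $e_1,e_2,e_3$ of $\cF_0$ whose first $c$ members extend the $s_\mb$. This shows that $s^\vee$ is onto, and that $\cF$ has the frame $e_1/z_1,\dots,e_c/z_c,e_{c+1},\dots,e_3$. So $\cF$ is a vector bundle containing $\cF_0$. By \eqref{eq:div}, its determinant is trivial, and $\det\cF_0\to\det\cF$ is multiplication by $g_0$.

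\subsection{Anomaly cancellation}

Let $h=c_1(\cO(1))$ and let $j$ denote the inclusion of any $D_\mb$. From \eqref{eq:F0} and \eqref{eq:F},
\begin{align}
\label{eq:ch2F}
\ch_2(\cF)=-\frac12h^2+\frac12\sum_\mb D_\mb^2-\sum_\mb j_*c_1(L_\mb^{-1})~.
\end{align}
To evaluate the last term, let $f_i$ be the hyperplane class of $\P^{n_i-1}$. The corank of $g_i$ never exceeds one on $Z$. So the equation $g_iX_i=0$ cuts out in $Z\times\P^{n_i-1}$ a copy of the divisor $\det g_i=0$, with class $(h+f_i)^{n_i}$. On this copy $f_i=-c_1(\ker g_i)$. Multiplying by $f_i$ and pushing forward to $Z$ gives
\begin{align}
\sum_\mb k_i(\mb)\,j_*f_i=\binom{n_i}2h^2~,\qquad\text{and so}\qquad\sum_\mb j_*c_1(L_\mb^{-1})=\frac\nu2h^2~.
\end{align}

For the tangent bundle, the torus-invariant vector fields span a trivial subsheaf of $T_Y$ with quotient $\oplus\,\cO_{Y_\mb}(Y_\mb)$. Adding the matrix entries and subtracting the equations, we find in K-theory, up to trivial bundles,
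\begin{align}
[T_Z]=\sum_\mb[\cO(D_\mb)]+\sum_i\left(n_i^2[\cO(1)]-[\cO(n_i)]\right)-(\nu+1)[\cO(1)]~.
\end{align}
The second sum contributes nothing to $\ch_2$. Comparing with \eqref{eq:ch2F},
\begin{align}
\ch_2(T_Z)=\frac12\sum_\mb D_\mb^2-\frac{\nu+1}2h^2=\ch_2(\cF)~.
\end{align}
This is the second equality in \eqref{eq:chern}.

\subsection{B/2 correlators}

An A/2 observable of degree one is an element $\ell\in W^*=\fg^*/U$. By \eqref{eq:F0} and \eqref{eq:acm} we have $W^*\simeq H^1(\cF_0)$, and the inclusion $\cF_0\subset\cF$ gives the map of observables
\begin{align}
\label{eq:obs}
W^*\longrightarrow H^1(Z,\cF)~,\qquad\ell\mapsto\widehat\ell~.
\end{align}

Choose the basis of $U$ so that $J^\circ_5,\dots,J^\circ_{\nu+5}$ span $U_0$. Write $\Omega=\Omega'\wedge dJ_5^\circ\wedge\dots\wedge dJ^\circ_{\nu+5}$, and let $\Omega_Z$ be the holomorphic 3-form obtained by contracting $\Omega'$ with the Euler field. The B/2 correlator is
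\begin{align}
\la\widehat\ell_1\widehat\ell_2\widehat\ell_3\ra_{\text{B/2}}=\int_Z\Omega_Z\wedge\widehat\ell_1\wedge\widehat\ell_2\wedge\widehat\ell_3~,
\end{align}
where we use the trivialization of $\det\cF$ found above.

We evaluate it in the \v Cech cover $\{J^\circ_k\neq0\}$, $k=1,\dots,4$. Let $u_k$ be the corresponding basis of $U/U_0$. The class of $\ell$ in $H^1(\cF_0)$ is the cocycle $\ell\,(u_l/J^\circ_l-u_k/J_k^\circ)$. The cup product of three such cocycles is $\ell_1\ell_2\ell_3/(J_1^\circ J_2^\circ J_3^\circ J_4^\circ)$ times the generator $\sum_k\pm J_k^\circ\bigwedge_{l\neq k}u_l$ of $(\det\cF_0)(1)$. Passing to $\det\cF$ multiplies it by $g_0$. We therefore have to integrate
\begin{align}
\label{eq:cech}
\frac{g_0\ell_1\ell_2\ell_3\,\Omega_Z}{J_1^\circ J_2^\circ J_3^\circ J_4^\circ}\in H^3(Z,K_Z)~.
\end{align}

Push this class forward along the generically finite map $(J_1^\circ:\dots:J^\circ_4):Z\to\P^3$. Evaluate \eqref{eq:trace} at a generic $t$ with $t_5=\dots=t_{\nu+5}=0$. It shows that the trace of the numerator of \eqref{eq:cech} is $\mathcal R(g_0\ell_1\ell_2\ell_3)$ times the standard section of $K_{\P^3}(4)$. That section, divided by $J_1^\circ J_2^\circ J_3^\circ J_4^\circ$, is the standard generator of $H^3(\P^3,K_{\P^3})$. So the correlator is $\mathcal R(g_0\ell_1\ell_2\ell_3)$ times a universal non-zero constant.

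We absorb this constant and the factor $-|H|^{-2}$ in $\Omega_Z$; neither depends on the couplings. Then \eqref{eq:main1} becomes
\begin{align}
\label{eq:main2}
\lla\ell_1\ell_2\ell_3\rra_{(M,\cE)}=\la\widehat\ell_1\widehat\ell_2\widehat\ell_3\ra_{\text{B/2},\,(Z,\cF)}~.
\end{align}
This holds for every admissible $U_0$.

\subsection{The spectrum}

From \eqref{eq:F0}, \eqref{eq:acm} and Serre duality,
\begin{align}
\label{eq:HF0}
H^0(\cF_0^\vee)&=U_0^\perp/W\simeq\C^4~, & H^2(\cF_0^\vee)&=W~, & H^1(\cF_0^\vee)&=H^3(\cF_0^\vee)=0~.
\end{align}
It remains to understand the groups $\mathbb H^j=\oplus_\mb H^j(D_\mb,L_\mb^{-1})$. In appendix \ref{app} we write them as the hypercohomology of a complex of vector bundles on a projective scheme. The complex is defined for \emph{every} $(\nu+1)$-dimensional subspace $U_0\subset\fg^*$, and it varies algebraically with $U_0$ and $q$. We compute its cohomology at the toric point
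\begin{align}
U_0^{\rm tor}=\operatorname{span}\Big\{\text{off-diagonal entries},\ \sum_i\tr g_i\Big\}~,
\end{align}
which lies in $U$ on the (2,2) locus.

To state the answer, let $\theta_m$ be the face of $\Delta^\circ$ on which $\la m,\cdot\ra=-1$, for $m$ a lattice point of $\Delta$. Let $e(m)$ be its dimension and $l^*(\theta_m)$ its number of interior lattice points. At the toric point only $\mathbb H^0$, $\mathbb H^1$ and $\mathbb H^2$ can be non-zero, and their dimensions are
\begin{align}
\label{eq:b}
b_0&=\sum_{e(m)\geq1}1+\sum_{e(m)=1}l^*(\theta_m)~, & b_1&=\sum_{e(m)=2}l^*(\theta_m)~, & b_2&=\sum_{e(m)=3}l^*(\theta_m)~.
\end{align}
In this notation Batyrev's formulas \cite{Batyrev} read $h^{2,1}(M)=b_0-4$ and $h^{1,1}(M)=r+b_1-b_2$. The Euler characteristic of the complex does not depend on $U_0$, so \eqref{eq:F} gives
\begin{align}
\chi(\cF^\vee)=4+r-b_0+b_1-b_2=h^{1,1}(M)-h^{2,1}(M)~.
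\end{align}
By Riemann-Roch, $c_3(\cF)=2\chi(\cF)=-\chi(M)$. This completes the proof of \eqref{eq:chern}.

Now suppose that $b_1=b_2=0$, which is the absence of non-toric and of redundant K\"ahler parameters. By semicontinuity, near the toric point only $\mathbb H^0$ is non-zero, and it forms a vector bundle. The map $H^0(\cF_0^\vee)\to\mathbb H^0$ is $g\mapsto\cW(X;g)$, a formula which makes sense for every $U_0\subset U$.

This map is injective at the toric point of a generic (2,2) model. There $g$ is diagonal with $\sum_i\tr g_i=0$, so
\begin{align}
\cW(X;g)=X_0\sum_m\alpha_m\Big\la m,\sum_\rho g_\rho\,\rho\Big\ra X^m~.
\end{align}
The monomials at the vertices of $\Delta$ are independent in $\mathbb H^0$, as the appendix shows. Hence the image vanishes only if $\sum_\rho g_\rho\,\rho=0$, that is, if $g\in W$.

The vanishing and the injectivity are both open conditions on the Grassmann bundle of pairs (couplings, $U_0\subset U$). The projection to the couplings is an open map. So both hold for generic $U_0$, on an open set of couplings that contains the generic (2,2) model. There the long exact sequence of \eqref{eq:F}, together with \eqref{eq:HF0}, gives
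\begin{align}
\label{eq:spectrum}
H^0(\cF)&=H^3(\cF)=0~, & H^1(\cF)&\simeq W^*~, & h^2(\cF)&=h^{2,1}(M)~.
\end{align}
The middle isomorphism is the map \eqref{eq:obs}. In this case \eqref{eq:main2} accounts for all the cubic couplings of $H^1(\cF)$.

\section{Examples}
\label{s:examples}

\subsection{Diagonal models}

For diagonal couplings we may take all blocks of size one. Then $\nu=0$ and $\Db=\Delta$, and a triangulation by cones from the origin gives $\cV=V^\circ$. Following \cite{MP}, write $X_\rho J_\rho=\sum_mj_{m\rho}X^m$ and $b_{m\rho}+1=\alpha_0j_{m\rho}/(\alpha_mj_{0\rho})$, and assume that $b$ has rank 4. Put $\muh_0=\alpha_0g_0$ and $\muh_\rho=j_{0\rho}g_\rho$. The coefficients of $X_0X^m$ in $\cW$ are
\begin{align}
P^\circ&=\muh_0+\sum_\rho\muh_\rho\quad(m=0)~, & &\frac{\alpha_m}{\alpha_0}\Big[\muh_0+\sum_\rho(b_{m\rho}+1)\muh_\rho\Big]\quad(m\neq0)~.
\end{align}
The relations in $R$ become $\prod_\rho(\muh_\rho/\muh_0)^{Q^a_\rho}=q_a\prod_\rho(j_{0\rho}/\alpha_0)^{Q^a_\rho}=\kappa_a$. So $P^\circ$ is the mirror polynomial with complex structure parameters $\kappa_a$. Up to constants, the other coefficients are the couplings $Y_mJ_m^\circ$ built from the transpose of $b$, where $Y_m$ now denotes a homogeneous coordinate of $V^\circ$.

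Choose $U_0=\C P^\circ$, so that $Z=M^\circ$. At a generic (2,2) point $M^\circ$ is transverse to the toric strata, and $s_m$ is proportional to $m\in\sM_\C\simeq U/U_0$. So this choice is admissible there, and hence on an open set of couplings.

The mirror bundle $\cE^\circ$ of \cite{MP} is the cohomology of a monad whose middle term is $\oplus_{m\neq0}\cO(D_m)$. Multiplication by the $Y_m$ embeds a trivial bundle in this term, with quotient $\oplus\,\cO_{D_m}(D_m)$. The first map of the monad quotients that trivial bundle by the linear relations among the $Y_mJ_m^\circ$ modulo $P^\circ$, leaving $(U/U_0)\otimes\cO$. Thus $\cE^\circ$ is obtained from $\cF_0$ by allowing a pole along $D_m$ in the direction $s_m$, and $\cE^\circ=\cF$.

On $W$, the forms $\muh_\rho$ and $\muh_0$ restrict to $\alpha_0$ times the observables $H_\rho$ and $H_0$ of \cite{Bertolini}. Hence \eqref{eq:main2} is the correspondence $H\leftrightarrow\muh$ found there, now for every polytope. When $\Delta$ is a simplex, $\cC$ is a finite quotient of $\C^5$, with $\Omega\propto d^5Y$ and $g_0\propto\prod_mY_m$. Then $\mathcal R(g_0f)$ reduces to the Landau-Ginzburg residue of $f\,d^5Y/\prod_mJ_m^\circ$ used in that paper.

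\subsection{Products of projective spaces}

Let $V=\prod_{i=1}^r\P^{n_i-1}$, with maximal blocks. Then $\Db$ is a point and $R_0=\C[g_0]$. The space $U_0^\perp$ is a generic $(r+4)$-dimensional subspace of $\fg$ containing $W$, and
\begin{align}
Z=\left\{\det g_i=q_i\,g_0^{n_i}~,\ i=1,\dots,r\right\}\subset\P(U_0^\perp)=\P^{r+3}~.
\end{align}
There is a single surface $D=\{g_0=0\}$. The kernels of the $g_i$ define a map $D\to V$, and $L$ is the pullback of $K_V$.

Here $b_1=b_2=0$, so \eqref{eq:spectrum} applies. By the Lefschetz theorem $\operatorname{Pic}Z=\Z h$. A saturated subsheaf of $\cF$ of rank one or two and non-negative degree would therefore give a non-zero section of $\cF$ or of $\wedge^2\cF=\cF^\vee$; this is Hoppe's criterion \cite{Hoppe}. Both bundles have no sections by \eqref{eq:spectrum}, so $\cF$ is stable. The five cases are as follows.
\begin{center}
\begin{tabular}{llcccc}
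$V$ & $Z$ & $c_2(\cF)\cdot h$ & $c_3(\cF)$ & $h^1(\cF)$ & $h^2(\cF)$\\ \hline
$\P^4$ & $\P^4[5]$ & 50 & 200 & 1 & 101\\
$\P^1\times\P^3$ & $\P^5[2,4]$ & 56 & 168 & 2 & 86\\
$\P^2\times\P^2$ & $\P^5[3,3]$ & 54 & 162 & 2 & 83\\
$\P^1\times\P^1\times\P^2$ & $\P^6[2,2,3]$ & 60 & 144 & 3 & 75\\
$(\P^1)^4$ & $\P^7[2,2,2,2]$ & 64 & 128 & 4 & 68
\end{tabular}
\end{center}

The Chern numbers can be checked independently on $D$. With $\lambda=\sum_in_if_i$, the sequence \eqref{eq:F} gives $c_2(\cF)\cdot h=\lambda\cdot h$ and $c_3(\cF)=\lambda\cdot(\lambda-h)$. For the quintic $f\cdot h=f^2=10$, and we recover $50$ and $200$. For the tetraquadric $f_i\cdot h=8$, $f_i^2=0$ and $f_i\cdot f_j=4$, and we recover $64$ and $128$.

\subsection{A non-diagonal tetraquadric}

Finally, we show that the extension is not redundant. On $(\P^1)^4$ take
\begin{align}
E_1&=\begin{pmatrix}\sigma_1&\epsilon\sigma_2\\ \sigma_3&\sigma_1\end{pmatrix}~, & E_i&=\sigma_i\mathbf 1_2\quad(i=2,3,4)~, & E_0&=\delta\equiv-2\sum_a\sigma_a~.
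\end{align}
At $\epsilon=0$ the constraint is the kernel of $(P,J)\mapsto(J_a^\top X_a-2P)_{a=1,\dots,4}$, a map onto $H^0(-K_V)^{\oplus4}$. So any (2,2) solution deforms with $\epsilon$, and all our results apply for small $\epsilon$ and generic $q$ and $P$.

There is one stable basis, and the series \eqref{eq:A2} is geometric. It sums to minus the Grothendieck residue of $f\delta\,d^4\sigma/\prod_i(\det E_i-q_i\delta^2)$. The last three denominators vanish on eight lines. Taking the residue along these lines and then at $\delta=0$, we find
\begin{align}
\label{eq:tetra}
\lla f\rra=\frac1{16}\sum_{\substack{\sigma_i=\pm\sqrt{q_i}\\ i=2,3,4}}\frac{f(\sigma)}{\sigma_2\sigma_3\sigma_4\left(\sigma_1^2-\epsilon\sigma_2\sigma_3-q_1\right)}~,\qquad\sigma_1=-\tfrac12-\sigma_2-\sigma_3-\sigma_4~.
\end{align}
As $q\to0$ this gives $\lla\sigma_2\sigma_3\sigma_4\rra\to2$ and $\lla\sigma_1^2\sigma_4\rra\to2\epsilon$, as expected from the classical relation $\sigma_1^2=\epsilon\sigma_2\sigma_3$.

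Suppose that a diagonal model on $(\P^1)^4$ had these correlators as functions of $q$, up to normalization, a constant change of basis of observables, and constant rescalings and permutations of the $q_a$. A relation $\Pi'=\lambda q_1\delta'^2$ would then hold inside \eqref{eq:tetra}, with $\lambda$ constant, $\delta'$ linear and $\Pi'$ a non-zero product of two linear forms.

Insert $f=(\Pi'-\lambda q_1\delta'^2)\,\delta$. For generic $q_2,q_3,q_4$ the eight terms have distinct poles in $q_1$, so each residue must vanish. After homogenizing, this gives the identity
\begin{align}
\Pi'\delta^2=\lambda\left(\sigma_1^2-\epsilon\sigma_2\sigma_3\right)\delta'^2~.
\end{align}
The left-hand side is a non-zero product of linear forms, while the quadric on the right is irreducible for $\epsilon\neq0$. This is a contradiction. Hence the correlators \eqref{eq:tetra} lie outside the mirror subfamilies of \cite{MP,Bertolini}. By \eqref{eq:main2} they are the Yukawa couplings of a stable bundle on an intersection of four quadrics.

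\section{Discussion}
\label{s:discuss}

We have shown that the A/2 correlators of a hypersurface model, with arbitrary $E$-couplings, are residues on the cone \eqref{eq:R}. They can diverge only where $W$ meets $\overline\cG$ away from the origin, and intersections with $\cG$ itself give the principal component of the singular locus described in \cite{MP}. For threefolds with linear couplings, the same residues are the Yukawa couplings of a smooth anomaly-free pair $(Z,\cF)$.

The threefold $Z$ is related to $M^\circ$ by a geometric transition: $\Proj R/(U_0)$ is a flat deformation of $\Proj R/(U_0^{\rm tor})$, which is the anticanonical model of $M^\circ$. Choosing $U_0\subset U$ decides which of the $J^\circ$ are equations for the threefold and which define the bundle. This resembles the target space duality of Distler and Kachru \cite{DK}, which is also associated with geometric transitions \cite{ABG}. It suggests that $(Z,\cF)$ is a second large radius limit in the moduli space of the mirror theory, but we have not proved this.

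Several questions remain. The identity \eqref{eq:main2} holds for every admissible $U_0$ and does not involve the K\"ahler class of $Z$. It therefore cannot tell us which of these data are mirror to a given $(P,J)$. Deciding that requires the opposite comparison, between the B/2 model of $(M,\cE)$ and the A/2 model of $(Z,\cF)$, as well as control of possible instanton corrections to the B/2 model of $(Z,\cF)$.

We have also proved stability of the new bundles only for products of projective spaces, and the full spectrum only when $b_1=b_2=0$. Non-linear $E$-couplings are covered by \eqref{eq:main1}, but they spoil \eqref{eq:susy}, and we have no bundle for them. Finally, it would be desirable to carry the construction over to complete intersections.

\appendix

\section{Cohomology at the toric point}
\label{app}

Here we derive \eqref{eq:b}. Fix a lattice point $\mb\in\Db$ and write $k_i=k_i(\mb)$. Let $\widetilde\cS_\mb$ be the scheme of triples $(y,g,X)$, with $y\in Y_\mb$, $g\in\fg$, and a point $X_i\in\P^{n_i-1}$ for each block with $k_i>0$, subject to
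\begin{align}
\det g_i&=p_i(y)\quad\text{if }k_i=0~, & g_iX_i&=0\quad\text{if }k_i>0~.
\end{align}
Removing $g=0$ and dividing by $\C^*$ gives a projective scheme $\cS_\mb$. It carries the line bundle $\cO(k)=\boxtimes_i\,\cO_{\P^{n_i-1}}(k_i)$. Away from $\cB$, it maps isomorphically onto the divisor of $\cV$ lying over $Y_\mb$.

For any $U_0\subset\fg^*$ of dimension $\nu+1$, take the Koszul complex of $U_0$ on $\cS_\mb$ and tensor it with $\cO(k)$. For admissible $U_0$ this is a resolution of $L_\mb^{-1}$ on $D_\mb$. The sum over $\mb$ of these complexes is the one used in section \ref{s:mirror}.

At $U_0^{\rm tor}$ we first impose the off-diagonal entries, on $\widetilde\cS_\mb$, and compute the cohomology as a graded module. There are three kinds of factors.

The fan of $Y_\mb$ has convex support. So $\cO_{Y_\mb}$ has no higher cohomology, and its sections are $\C[\sK_0\cap(\mb,1)^\perp]$.

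Consider a block with $k_i=0$. Both $\Mat_{n_i}$ and its subspace of diagonal matrices are flat over the $p_i$-line. The off-diagonal entries are therefore a regular sequence, and the block adjoins diagonal entries $g_\rho$ with $\prod_{\rho\in i}g_\rho=p_i$.

Consider a block with $k_i>0$. Its equations become $g_\rho X_\rho=0$ for $\rho\in i$, with no sum. They define a scheme of the expected dimension $n_i-1$ in $\C^{n_i}\times\P^{n_i-1}$, so the sequence is again regular. The Koszul resolution of $\cO(k_i)$ involves $\cO(k_i-a)$ for $0\leq a\leq n_i$, and none of these has higher cohomology. The block thus contributes the part of $\C[g_\rho,X_\rho]/(g_\rho X_\rho)$ of degree $k_i$ in $X$. This is a direct sum over monomials in $X$. Each summand is the polynomial ring in those $g_\rho$ for which $X_\rho$ does not occur in the monomial.

A choice of monomial in every block is a lattice point $m\in\Delta$ over $\mb$. A point \eqref{eq:decomp} is orthogonal to $(m,1)$ exactly when $u_0$ is orthogonal to $(\mb,1)$ and $a_\rho=0$ for each $X_\rho$ occurring in $X^m$. Combining the factors, we find no higher cohomology, and the sections form the module
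\begin{align}
\bigoplus_{m\mapsto\mb}\C[\sK\cap(m,1)^\perp]\cdot X^m~.
\end{align}
The summand labeled by $m$ is the coordinate ring of the projective toric variety of the face $\theta_m$, of dimension $e=e(m)$.

On each of these varieties it remains to take the hypercohomology of $\cO(-1)\to\cO$, the map being $\sum_i\tr g_i$. For $m=0$ the variety is empty. For $e=0$ it is a point at which the map is an isomorphism, and there is no contribution. For $e\geq1$ the only non-zero groups are $H^0(\cO)=\C$ and $H^e(\cO(-1))$, the latter of dimension $l^*(\theta_m)$. So $m$ contributes the class of $X^m$ in degree zero, and $l^*(\theta_m)$ classes in degree $e-1$. Summing over $m$ gives \eqref{eq:b}.

\end{document}
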